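\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\vth}{\vartheta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{GORYACHEV--CHAPLYGIN TOP IN ABSOLUTE SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the motion of the Goryachev--Chaplygin top in absolute space over
every regular Liouville torus. On resonant tori a parity rule separates periodic
motion from secular precession. On nonresonant tori an explicit series decides
whether the motion is quasi-periodic, or fills a three-dimensional torus with or
without ergodicity. All five types are dense on every energy level. Hence in
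absolute space the top has no further continuous integral, and on a residual set
of tori its motion is not quasi-periodic.

\smallskip\noindent MSC: 37J35, 70E17.
\end{abstract}

\section{Goryachev--Chaplygin top in absolute space}

In this paper we study how the Goryachev--Chaplygin top turns about the vertical.
The Euler--Poisson equations do not contain this rotation. It is recovered by one
more quadrature, and the behaviour of that quadrature decides what an observer in
the fixed space sees.

Borisov and Mamaev \cite{BM} examined this question by computer for the special
solutions that lie over the bifurcation diagram. They observed that the solutions
on its two curved branches are periodic in absolute space, and that Goryachev's
solution is periodic at low energy and quasi-periodic at high energy (see also
\cite{BKM}). For the Liouville tori that fill the rest of the phase space, the
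results of Kozlov \cite{K1,K2} and Polekhin \cite{Pol} concern the average rate of
precession, which vanishes on nonresonant tori. This controls the angle only up to
an error $o(t)$.

We give necessary and sufficient conditions for each kind of behaviour, with no
small parameter and no Diophantine assumption. The results are
Theorems~\ref{t1}--\ref{t3} in Section~\ref{results}. They rest on an exact
asymptotic formula for the resonant Fourier coefficients of the rate of precession,
derived in Section~\ref{complex}. The observations of \cite{BM} are recovered in
Section~\ref{special}, and earlier work is discussed in Section~\ref{history}.

\subsection{Equations of motion and the angle of precession}

In the units of \cite{BM} the equations are
\begin{equation}\label{EP}
\dot{\bs M}=\bs M\times\bs\omega+\bs r\times\bs\gamma,\qquad
\dot{\bs\gamma}=\bs\gamma\times\bs\omega,\qquad
\bs\omega=(M_1,M_2,4M_3),\quad \bs r=(1,0,0).
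\end{equation}
Here $\bs M$ is the angular momentum and $\bs\gamma$ is the vertical unit vector,
both in the body axes. Throughout, $(\bs M,\bs\gamma)=0$. On this level there are
two integrals,
\[
H=\tfrac12(M_1^2+M_2^2+4M_3^2)-\gamma_1=h,\qquad
F=M_3(M_1^2+M_2^2)+M_1\gamma_3=f .
\]
Time reversal changes the sign of $f$, and the line $f=0$ belongs to the
bifurcation diagram. So until Section~\ref{special} we take $f>0$. We put $k=f/2$
and $G=|\bs M|$; note that $G>0$.

The angular momentum is horizontal. Let $\vth$ be its azimuth in the fixed space,
measured about $\bs\gamma$. The triple $(\bs M,\bs\gamma,\vth)$ determines the
position and the velocity of the body. The absolute derivative of the momentum is
$\bs r\times\bs\gamma$, so
\begin{equation}\label{prec}
\dot\vth=\frac{(\bs M\times(\bs r\times\bs\gamma),\bs\gamma)}{G^2}=-\frac{M_1}{G^2}.
\end{equation}
Over each Liouville torus $\mathcal T$ of \eqref{EP} there lies an invariant
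three-dimensional torus $\widehat{\mathcal T}=\mathcal T\times\{\vth\bmod2\pi\}$.
When we speak of boundedness, $\vth(t)$ is a continuous real function.

\begin{rem}
On a torus that avoids $\gamma_3=\pm1$ (for example, if $f^2>2h$) one may use
Euler's angle $\psi$ instead of $\vth$. Indeed,
$\psi-\vth=\arg(M_1\gamma_2-M_2\gamma_1+iM_3)$. The change of sign of
$M_1,M_2,\gamma_3$ turns this angle into its supplement. This change is a
translation of the torus (it is $z\mapsto-z$ below). Hence $\psi-\vth$ has zero
increment along every cycle and is bounded.
\end{rem}

\section{Liouville tori and the types of motion}

\subsection{Explicit integration. Complex variables}

We write Chaplygin's separation of variables in a form that keeps track of signs.
For $(z,w)\in\mathbb C^2\setminus\{0\}$ put $u=|z|^2$, $v=|w|^2$ and
\begin{equation}\label{zw}
M_1+iM_2=2iz\bar w,\quad M_3=u-v,\quad
\gamma_1+i\gamma_2=\frac{z^2+\bar w^2}{u+v},\quad
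\gamma_3=-\frac{2\im(zw)}{u+v}.
\end{equation}
Then $G=u+v$. These are the Cayley--Klein formulas for the orthonormal pair
$\bs M/G,\bs\gamma$, so each state corresponds to exactly two points $\pm(z,w)$.
With
\[
E(z)=2|z|^6-h|z|^2-\re z^2
\]
we have $G(H-h)=E(z)+E(w)$ and $GF=2vE(z)-2uE(w)$. The level $H=h$, $F=f$ is
therefore
\[
E(z)=k,\qquad E(w)=-k .
\]
Introduce a new time by $dt=G\,d\tau$, and denote $d/d\tau$ by a prime.
Substitution of \eqref{zw} shows that on this level \eqref{EP} and \eqref{prec}
become
\begin{equation}\label{sep}
z'=\tfrac i2\bigl(\bar z+(h-6u^2)z\bigr),\qquad
w'=\tfrac i2\bigl(\bar w+(h-6v^2)w\bigr),\qquad
\vth'=g:=\frac{2\im(z\bar w)}{u+v}.
\end{equation}
In particular $u'=\im z^2$ and $v'=\im w^2$. This gives Chaplygin's equations
\[
u'^2=P(u),\quad v'^2=P(-v),\qquad P=-Q_+Q_-,\quad Q_\pm(u)=2u^3-(h\pm1)u-k .
\]

\subsection{Bifurcation diagram and three classes of tori}

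The curved branches of the bifurcation diagram are $h=\frac32f^{2/3}+1$
(branch~II) and $h=\frac32f^{2/3}-1$ (branch~III); see \cite{Kh,BM}. Regular tori
exist for $\frac32f^{2/3}<h+1$, off branch~II. There $Q_+$ has roots
$e_1<e_4<0<e_6$, while $Q_-$ has a root $e_5\in(0,e_6)$ and two more roots $e_2,e_3$.

For $z=\sqrt u\,e^{ip/2}$ we have $E=2u^3-(h+\cos p)u$. So $E=k$ is one centrally
symmetric curve around the origin, on which $u\in[e_5,e_6]$. The level $E=-k$ meets
a ray twice if $h+\cos p>\frac32f^{2/3}$, and misses it under the opposite
inequality. This gives three classes of tori.

\medskip
{\bf A.} For $h-1<\frac32f^{2/3}<h+1$ the level $E=-k$ consists of two ovals
exchanged by $w\mapsto-w$. They give one torus, with $-v\in[e_1,e_4]$. The roots
$e_2,e_3$ are complex conjugate.

{\bf B.} For $\frac32f^{2/3}<h-1$ we have $e_1<e_2<e_3<e_4$, and $E=-k$ consists of
two centrally symmetric curves around the origin. The outer one gives a torus with
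$-v\in[e_1,e_2]$.

{\bf C.} In the same domain the inner curve gives a torus with $-v\in[e_3,e_4]$.

\medskip
Let $a$ and $b$ be the periods of $u(\tau)$ and $v(\tau)$. Each is twice the
integral of $du/\sqrt P$ over the corresponding interval. The {\it rotation number}
is $\nu=b/a$. We also need
\[
D_-=\int_{-\infty}^{e_1}\frac{du}{\sqrt{-P}},\qquad
D_0=\int_{e_4}^{e_5}\frac{du}{\sqrt{-P}},\qquad
D_+=\int_{e_6}^{\infty}\frac{du}{\sqrt{-P}},
\]
and the following constants of a torus:
\[
\begin{array}{c|cccc}
\text{class}&\chi&j&K&\beta\\ \hline
\text{A}&0&1&4\sqrt2&\pi(D_++D_-)/a\\
\text{B}&1&1&4\sqrt2&\pi(D_++D_-)/a\\
\text{C}&1&2&4a/\pi&\pi D_0/a
\end{array}
\]

Fix the solutions with $z(0)=\sqrt{e_6}$, and $w(0)=\sqrt{-e_1}$ in classes A, B or
$w(0)=\sqrt{-e_4}$ in class~C. For real $\tau$,
\begin{equation}\label{sym}
z(-\tau)=\bar z(\tau),\quad w(-\tau)=\bar w(\tau),\quad
z(\tau+a)=-z(\tau),\quad w(\tau+b)=(-1)^\chi w(\tau).
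\end{equation}
The torus is parametrized by $(z(\tau_1),w(\tau_2))$. Its period lattice is
generated by $(2a,0)$ and $(\chi a,b)$, and the flow is $\tau_1'=\tau_2'=1$.

Call a pair of integers $(n,m)$ {\it admissible} if $n$ is odd and
$m\equiv\chi\pmod2$. By \eqref{sym},
\begin{equation}\label{four}
g=\sum_{(n,m)\ \rm admissible}g_{n,m}\,e^{i\pi(m\tau_2/b-n\tau_1/a)},\qquad
g_{-n,-m}=-g_{n,m}.
\end{equation}
In particular, $g$ has zero mean.

\subsection{Classification of the motions}\label{results}

\begin{thm}[resonant tori]\label{t1}
Let $\nu=m/n$ in lowest terms.

{\rm(a)} If $(n,m)$ is not admissible, every motion over the torus is periodic in
absolute space.

{\rm(b)} If $(n,m)$ is admissible, label the closed trajectories of the torus by
$s=\tau_2-\tau_1\bmod 2a/n$. The increment $\Delta(s)$ of $\vth$ over one period is
a nonconstant analytic function. Thus on all but finitely many trajectories the
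body precesses at a nonzero average rate. Its motion is periodic for a countable
dense set of $s$, and is quasi-periodic with two frequencies otherwise. If the torus
varies in a compact part of its class and $n\to\infty$, then
\begin{equation}\label{drift}
\Delta(s)=\pm Kn^{1-j}e^{-\beta n}\Bigl(\sin\frac{\pi ns}{a}+o(1)\Bigr),
\end{equation}
and for large $n$ exactly two trajectories have $\Delta=0$.
\end{thm}

For irrational $\nu$ and odd $n>0$ put
\[
\delta_n=\min_{m\equiv\chi\ ({\rm mod}\ 2)}|n\nu-m|,\qquad
c_n=\frac{e^{-\beta n}}{n^j\,\delta_n}.
\]

\begin{thm}[nonresonant tori]\label{t2}
Let $\nu$ be irrational.

{\rm(a)} If $\sum c_n<\infty$, then $\vth=\Phi(\tau_1,\tau_2)+{\rm const}$ along every
motion, with $\Phi$ continuous on $\mathcal T$. The precession is bounded, and the
motion in absolute space is quasi-periodic with two frequencies.

{\rm(b)} If $\sum c_n=\infty$ and $\sum c_n^2<\infty$, every trajectory is dense in
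$\widehat{\mathcal T}$, but the smooth invariant measure on $\widehat{\mathcal T}$ is
not ergodic.

{\rm(c)} If $\sum c_n^2=\infty$, every trajectory is dense in $\widehat{\mathcal T}$,
and the flow on $\widehat{\mathcal T}$ is uniquely ergodic.

In cases {\rm(b)} and {\rm(c)} the angle $\vth(t)$ is unbounded on every motion,
although $\vth(t)=o(t)$. No such motion is quasi-periodic, or even almost periodic.
\end{thm}

\begin{thm}[all types occur]\label{t3}
Fix any $h>-1$ and any class present at this energy. Each of the five types
{\rm\ref{t1}(a), \ref{t1}(b), \ref{t2}(a), \ref{t2}(b), \ref{t2}(c)} occurs for a
dense set of values of $f$ in this class. Type {\rm\ref{t2}(a)} has full measure,
and type {\rm\ref{t2}(c)} is residual.

Consequently, a continuous first integral of the motion in absolute space, defined
over any interval of such tori, is constant on every $\widehat{\mathcal T}$.
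\end{thm}

\section{The solutions in complex time}\label{complex}

\subsection{Singular points}

Let $Y=\sqrt{-P}$ be positive on $(e_6,\infty)$, and continue it along the upper side
of the real axis. When we pass a root from right to left, its argument increases by
$\pi/2$.

\begin{lem}\label{l1}
In class {\rm A} we have $D_0>D_++D_-$ and $b>a$.
\end{lem}

\begin{proof}
The roots of $Q_-$ sum to zero, so $e_{2,3}=-e_5/2\pm iy_0$ with $y_0>0$. Cut the upper
half-plane along the ray $u=-e_5/2+iy$, $y\ge y_0$. For $y>y_0$ both
\[
Q_-=2(y^2-y_0^2)(e_5-u)\qquad\text{and}\qquad Q_+=Q_--2u
\]
lie in the open fourth quadrant. On the right bank $Y\sim2u^3$ at infinity, so
$Y=\sqrt{Q_+Q_-}$ lies in the fourth quadrant along that whole bank. Cauchy's
theorem gives
\[
D_++D_--D_0+\frac i2(b-a)=\int_{-\infty}^{\infty}\frac{du}Y
=2\int_{y_0}^\infty\frac{i\,dy}{Y},
\]
with the last integral over the right bank. Its integrand lies in the open second
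quadrant.
\end{proof}

Put $d_1=D_+$. Put $d_2=D_-$ in classes A, B and $d_2=D_0-D_+$ in class C. In all
cases $\beta=\pi(d_1+d_2)/a$. Near a singular point $\tau_0$ we use the variable
$\rho=4i(\tau-\tau_0)$, which is positive directly below $\tau_0$.

\begin{lem}\label{l2}
The function $u$ is holomorphic for $|\im\tau|<d_1$. Modulo $a$, its only singular
point on the upper boundary is $id_1$, where $u\sim\rho^{-1/2}$.

The function $v$ is holomorphic for $|\im\tau|<d_2$. Modulo $b$, its singular points
on the upper boundary are $id_2$ in classes {\rm A, B}, where $v\sim\rho^{-1/2}$, and
the two distinct points $\pm a/2+id_2$ in class {\rm C}, where $v\sim\pm i\rho^{-1/2}$.

At each of these points the function is a convergent Laurent series in $\rho^{1/2}$.
\end{lem}

\begin{proof}
Let $U$ be $u$ or $-v$. It is a real, even, periodic solution of $U'^2=P(U)$,
$U''=P'(U)/2$. Let $|\im\tau|<d$ be its maximal strip of holomorphy. The integral
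$\int du/\sqrt P$ converges at infinity. Its inversion shows that a solution with
large $|U|$ has a singular point $\tau_0$ nearby, where it is a Laurent series in
$\rho^{1/2}$ with $U^2\sim\pm1/\rho$. By Liouville's theorem $d$ is therefore finite.
If $U$ does not tend to infinity at a boundary point, it continues through that point
by the local existence theorem. So the singular points on the boundary are isolated,
and at least one exists.

Let $x+id$ be singular, and consider the path $\Gamma$: $y\mapsto U(x+iy)$,
$0\le y<d$.

{\it The case $U'(x)=0$.} Then $\Gamma$ is real and $(dU/dy)^2=-P(U)$. The path runs
in the interval where $P\le0$ adjacent to the root $U(x)$. It reaches infinity only
from $e_6$, at $y=D_+$, or from $e_1$, at $y=D_-$. The same computation on the
imaginary axis shows that always $d\le D_+$ for $u$, and $d\le D_-$ for $v$ in classes
A, B.

{\it The case $U'(x)\ne0$.} We claim that $\Gamma$ is a simple arc which, after its
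initial point, avoids the real axis and the roots of $P$. Let $0<y<d$.
\begin{itemize}\itemsep0pt
\item If $U(x+iy)$ is real and $P<0$ there, then $U$ is real on the vertical line.
This forces $U'(x)=0$.
\item If $U(x+iy)$ is real and $P\ge0$ there, then $U$ is real on the line
$\im\tau=y$.
\item If $U(x+iy)$ is a root of $P$, then $U$ is even about $x+iy$.
\item If $U$ takes one value at two points of the segment, its derivatives there
agree up to sign. Then $U$ has an imaginary period, or is even about the midpoint.
\end{itemize}
In the last three cases the symmetry extends $U$ across the line $\im\tau=d$, which is
impossible. This proves the claim.

Replacing $x$ by $-x$ if necessary, we may assume that $\Gamma$ lies in the upper
half-plane. It cuts this half-plane into a left and a right domain, and
$\int_\Gamma du/Y=\pm d$. If one of the domains contains no root of $P$, then by Cauchy's
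theorem the integral of $du/Y$ over its real boundary ray equals $\pm d$. In
particular that integral is real. The upper half-plane contains one root in class A
and none in classes B, C.

Let $U=u$. The integral over $(U(x),\infty)$ is not real, so the right domain
contains a root and the class is A. The left domain then gives $d=D_0-D_-$. By
Lemma~\ref{l1} this exceeds $D_+$, a contradiction. Let $U=-v$ in class A or B. Now the
left domain must contain a root, and the right one gives $d=D_0-D_+>D_-$, again a
contradiction. So for these functions only the first case occurs, and it gives the
stated points and asymptotics.

In class C the first case gives no singular point, so the second occurs. Since
$U(0)=e_4$ is the maximum of $U$, the path lies in the upper half-plane when
$-b/2<x<0$. Along it $Y=-iU'$, so $du/Y=-dy$. The right domain gives
\[
-d=\int_{U(x)}^\infty\frac{du}Y=D_+-D_0+i\Bigl(|x|-\frac a2\Bigr).
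\]
Thus $x=-a/2$, $a<b$ and $d=d_2$. From $Y\sim2U^3$ we get $U^2\sim-1/\rho$, so
$v=-U\sim-i\rho^{-1/2}$. The point $a/2+id_2$ is obtained by symmetry.
\end{proof}

The continuations of $\bar z,\bar w$ from the real axis are $z^*(\tau)=z(-\tau)$ and
$w^*(\tau)=w(-\tau)$. By \eqref{sep} the pair $z,z^*$ solves a linear system with
coefficients polynomial in $u$, so it continues wherever $u$ does. Moreover,
\[
z^2=2u^3-hu-k+iu',\qquad z^{*2}=2u^3-hu-k-iu',\qquad zz^*=u .
\]
The same holds for $w,w^*,v$ with $-k$ in place of $k$. Hence at $id_1$
\begin{equation}\label{loc1}
z\sim2\rho^{-3/4},\qquad z^*\sim\tfrac12\rho^{1/4}.
\end{equation}
The sign is fixed because $z$ is real and nonzero on $[0,id_1)$. In classes A, B
formulas \eqref{loc1} also hold for $w,w^*$ at $id_2$. In class C, at $a/2+id_2$, we
get, up to a common sign,
\begin{equation}\label{loc2}
w\sim\tfrac12e^{-\pi i/4}\rho^{1/4},\qquad w^*\sim2e^{3\pi i/4}\rho^{-3/4}.
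\end{equation}
Each function is its leading term times a convergent power series in $\rho^{1/2}$.

\subsection{Fourier coefficients of the rate of precession}

The denominator $u+v$ prevents a direct separation of variables in $g$. It disappears
after one differentiation across the flow. Write $\partial_1,\partial_2$ for the
derivatives in $\tau_1,\tau_2$.

\begin{lem}\label{l3}
$(\partial_1-\partial_2)g=-W$, where $W=(z\bar w+\bar zw)(u+v)$.
\end{lem}

\begin{proof}
Let $z\bar w=R+iJ$ and $S=\re(zw)$. By \eqref{sep},
\[
(\partial_1-\partial_2)J=S+(h-3u^2-3v^2)R,\qquad
(\partial_1-\partial_2)G=\im(z^2-w^2).
\]
We also have $hG=2u^3+2v^3-\re(z^2+w^2)$ and
\[
R\re(z^2+w^2)+J\im(z^2-w^2)=\re(z^2\,\bar zw)+\re(w^2\,z\bar w)=GS.
\]
Therefore
$G^2(\partial_1-\partial_2)(J/G)=R\bigl(2u^3+2v^3-3(u^2+v^2)G\bigr)=-RG^3$.
Since $g=2J/G$ and $W=2RG$, the lemma follows.
\end{proof}

\begin{lem}\label{l4}
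If $(n,m)$ is admissible, $n\to+\infty$ and $n\nu-m\to0$, then
\begin{equation}\label{coef}
g_{n,m}=\pm\frac{K}{2ib}\,n^{-j}e^{-\beta n}\,(1+o(1)),
\end{equation}
uniformly on compact parts of each class.
\end{lem}

\begin{proof}
Put $\kappa=\pi n/a$ and $\lambda=\pi m/b$, so that $\lambda-\kappa\to0$. Let
$\varphi[\kappa]$ denote the mean value of $\varphi(\tau)e^{i\kappa\tau}$.
Lemma~\ref{l3} and \eqref{sym} give $i(\kappa+\lambda)g_{n,m}=W_{n,m}$, where
\begin{equation}\label{prod}
W_{n,m}=(uz)[\kappa]\,w[\lambda]+z[\kappa]\,(vw)[\lambda]
+(uz^*)[\kappa]\,w^*[\lambda]+z^*[\kappa]\,(vw^*)[\lambda].
\end{equation}
Each factor is the mean of a function with period $T=a$ or $T=b$. We move the path of
integration slightly above the strip of Lemma~\ref{l2}, with loops around vertical
cuts that start at the singular points. The horizontal parts are exponentially
smaller than the loops. By Hankel's formula for $1/\Gamma$, a point $\tau_0$ with leading
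term $C\rho^{-\sigma}$ contributes to $\varphi[\kappa]$ the amount
\begin{equation}\label{darb}
\frac{2\pi C}{T}\,4^{-\sigma}\kappa^{\sigma-1}e^{i\kappa\tau_0}
\Bigl(\frac1{\Gamma(\sigma)}+O(\kappa^{-1/2})\Bigr).
\end{equation}
The singular points, the local series and the solutions on the remaining compact part
of the path depend continuously on $(h,f)$. So this estimate is locally uniform.

In classes A, B the first two terms of \eqref{prod} have exponents $\sigma$ equal to
$(\frac54,\frac34)$ and $(\frac34,\frac54)$, with $C=2$ in every factor. The other two
terms are smaller by a factor $O(\kappa^{-2})$. As
$\Gamma(\frac54)\Gamma(\frac34)=\pi\sqrt2/4$, we obtain
\[
W_{n,m}=\frac{4\sqrt2\,\pi}{ab}\,e^{-\kappa d_1-\lambda d_2}
\bigl(1+O(\kappa^{-1/2})\bigr).
\]

In class C all four terms have the same order. Their exponents are $(\sigma,1-\sigma)$
with $\sigma=\frac54,\frac34,\frac14,-\frac14$, and
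$1/(\Gamma(\sigma)\Gamma(1-\sigma))=\sin(\pi\sigma)/\pi$. By \eqref{loc1} and
\eqref{loc2}, the leading contribution of the point $a/2+id_2$ is
\[
\pm\frac{\pi^2e^{-\kappa d_1-\lambda d_2}}{ab\kappa}\,e^{i\lambda a/2}\,
\frac{-e^{-\pi i/4}+e^{\pi i/4}+e^{3\pi i/4}-e^{5\pi i/4}}{\pi\sqrt2}.
\]
The last fraction equals $2i/\pi$. The point $-a/2+id_2$ contributes the complex
conjugate, because $w(-\bar\tau)=\overline{w(\tau)}$. Hence
\[
W_{n,m}=\mp\frac{4\pi}{ab\kappa}\,e^{-\kappa d_1-\lambda d_2}
\Bigl(\sin\frac{\lambda a}2+O(\kappa^{-1/2})\Bigr).
\]
Here $\lambda a/2=\pi n/2+o(1)$ and $n$ is odd, so the two contributions do not cancel.

In all classes $\kappa d_1+\lambda d_2=\beta n+o(1)$. Division by $i(\kappa+\lambda)$
gives \eqref{coef}.
\end{proof}

\section{Motion in absolute space}

\subsection{Resonant tori}

\begin{proof}[Proof of Theorem~\ref{t1}]
Put $T=ma=nb$. By \eqref{sym}, the time shift by $T$ multiplies $g$ by
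$(-1)^{m+\chi n}$. For coprime $m,n$ this factor is $-1$ exactly when $(n,m)$ is not
admissible. In that case $z$, $w$ and $\vth$ all have period $2T$, which proves (a).

Let $(n,m)$ be admissible. Then $T$ is the period of the reduced motion, and the
values of $\tau_2-\tau_1$ on the period lattice form the group $(2a/n)\mathbb Z$.
Integration of \eqref{four} gives
\[
\Delta(s)=\int_0^Tg(\tau,\tau+s)\,d\tau
=2inb\sum_{l=1,3,5,\dots}g_{ln,lm}\sin\frac{\pi lns}a .
\]
Lemma~\ref{l4} applies to the pairs $(ln,lm)$ and shows that $g_{ln,lm}\ne0$ for all
large odd $l$. So the analytic function $\Delta$ is nonconstant, whatever the order of
the resonance. The motion is periodic if $\Delta(s)\in2\pi\mathbb Q$, and has two
independent frequencies otherwise.

As $n\to\infty$, Lemma~\ref{l4} shows that the term $l=1$ dominates the series and its
derivative with respect to $\pi ns/a$. This gives \eqref{drift} and the number of
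zeros.
\end{proof}

\subsection{Nonresonant tori}

Write $x\mapsto x_\tau$ for the flow on $\mathcal T$, and put
$\Theta_\tau(x)=\int_0^\tau g(x_s)\,ds$. We use three classical facts. The first two
are usually stated for maps, and pass to flows through a return map.
\begin{itemize}\itemsep1pt
\item[(i)] If $\Theta_\tau(x)$ is bounded for $\tau\ge0$ at one point $x$, then
$\Theta_\tau(x)=\Phi(x_\tau)-\Phi(x)$ with a continuous $\Phi$ \cite{GH}.
\item[(ii)] Consider the equation
\begin{equation}\label{mult}
\Psi(x_\tau)=e^{il\Theta_\tau(x)}\Psi(x),\qquad|\Psi|=1,\quad
l\in\mathbb Z\setminus\{0\}.
\end{equation}
If it has no continuous solution, all trajectories are dense in
$\widehat{\mathcal T}$. If it has no measurable solution, the flow is uniquely
ergodic \cite{F,Par}.
\item[(iii)] Suppose that each positive frequency of a trigonometric series is at
least three times the preceding one. Then its $L^4$ norm is at most an absolute
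constant times its $L^2$ norm. If it is the Fourier series of a bounded function, it
converges absolutely (Sidon's theorem). See \cite[Chs.~V, VI]{Z}.
\end{itemize}
The change of time $dt=G\,d\tau$ affects neither density nor ergodicity.

\begin{proof}[Proof of Theorem~\ref{t2}]
{\it The small divisors.} Let $m_n$ realize the minimum $\delta_n$. Let $\mathcal N$ be
the set of odd $n>0$ with $\delta_n<n^{-2}$, and let $\mathcal P\subset\mathcal N$ consist of
those with $\gcd(n,m_n)=1$. For $n\notin\mathcal N$ we have $c_n\le ne^{-\beta n}$. For
$n\in\mathcal N$, dividing by the odd number $r=\gcd(n,m_n)$, we get
\begin{equation}\label{multiple}
(n,m_n)=r\,(p,m_p),\quad p\in\mathcal P,\qquad \delta_n=r\delta_p,\qquad
c_n=r^{-j-1}e^{-\beta(r-1)p}c_p .
\end{equation}
So each of the series $\sum c_n$, $\sum c_n^2$ converges exactly when its part over
$\mathcal P$ does.

Each $p$ accounts for finitely many $n\in\mathcal N$. Discard finitely many $p$, together
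with these $n$. By Lemma~\ref{l4} we may then assume that on $\mathcal N$ we have $n\ge7$,
$m_n>0$ and $|g_{n,m_n}|\asymp n^{-j}e^{-\beta n}$. For $p<p'$ in $\mathcal P$,
\[
1\le|pm_{p'}-p'm_p|\le p\delta_{p'}+p'\delta_p<\frac1{p'}+\frac{p'}{p^2}.
\]
Thus $p'>3p$, and (iii) applies in the variable $\tau_1$ to series over $\mathcal P$.

The formal solution of $(\partial_1+\partial_2)\Phi=g$ has coefficients
\[
\Phi_{n,m}=\frac{b\,g_{n,m}}{i\pi(m-n\nu)},\qquad\text{and}\qquad
|\Phi_{n,m_n}|\asymp c_n\quad(n\in\mathcal N).
\]
For all harmonics other than $\pm(n,m_n)$, $n\in\mathcal N$, the divisor is at least
${\rm const}\cdot n^{-2}$. Since $g$ is analytic, those harmonics of $\Phi$ sum to an
analytic function. We subtract it from $\vth$. From now on $g$ contains only the
harmonics $\pm(n,m_n)$, $n\in\mathcal N$.

{\it Boundedness and density.} If $\sum c_n<\infty$, the series for $\Phi$ converges
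absolutely. This proves (a).

Conversely, suppose that $\Theta_\tau(x)=\Phi(x_\tau)-\Phi(x)$ with a continuous $\Phi$.
Then $\Phi$ has the above coefficients, so the $c_n$ are bounded. By \eqref{multiple} its
harmonics with $n\in\mathcal N\setminus\mathcal P$ converge absolutely. So its part over
$\mathcal P$ is continuous, and Sidon's theorem on the circle $\tau_2=0$ gives
$\sum c_n<\infty$.

Let now $\sum c_n=\infty$. By (i), $\vth$ is unbounded on every motion. A continuous
solution of \eqref{mult} would have the form $e^{i(L+\varphi)}$, with $L$ linear and
$\varphi$ continuous on $\mathcal T$. Then
$l\Theta_\tau(x)={\rm const}\cdot\tau+\varphi(x_\tau)-\varphi(x)$. The constant vanishes because
$g$ has zero mean, and we have just excluded such a representation. So all
trajectories are dense.

The zero mean also gives $\vth(t)=o(t)$. By Bohr's theorem, the argument of an almost
periodic function of modulus one is a linear function plus a bounded one. Hence
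$e^{i\vth(t)}$ is not almost periodic.

If $\sum c_n^2<\infty$, then $\Phi\in L^2$, and $e^{i(\vth-\Phi)}$ is a nonconstant
measurable invariant function. This completes (b).

{\it Ergodicity.} Let $\sum c_n^2=\infty$. Put $\alpha=1/\nu$, let $q_1<q_2<\dots$ be the
denominators of its convergents, and let $\langle\cdot\rangle$ be the distance to
$\mathbb Z$. For an integer $N\ge0$ the function $V_N=\Theta_{2aN}$ has Fourier coefficients
$\Phi_{n,m}(e^{2\pi iNm\alpha}-1)$. We need three properties of these functions.

First, $\|V_{N+N'}\|_2\le\|V_N\|_2+\|V_{N'}\|_2$, and $\sup_N\|V_N\|_2=\infty$. The latter
follows from Fatou's lemma, since the average of $|e^{2\pi iNm\alpha}-1|^2$ over $N$ is
$2$.

Second, $\|V_q\|_2\to0$ as $q$ runs through the $q_r$. Indeed, a coefficient of $V_q$ has
modulus
\[
2a|g_{n,m}|\,\frac{|\sin\pi qm\alpha|}{\pi|m\alpha-n|}\le2a|m|\,|g_{n,m}|.
\]
For $|m|\ge q$ this follows from $|\sin x|\le|x|$. For $0<|m|<q$ use also
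$|m\alpha-n|\ge\langle q\alpha\rangle$. Each coefficient tends to zero, and dominated
convergence applies.

Third, $\|V_N\|_4\le C\|V_N\|_2$ with $C$ independent of $N$. For the part over
$\mathcal P$ this is (iii). By \eqref{multiple} and $|e^{irx}-1|\le r|e^{ix}-1|$, the
coefficient with $n=rp$ is at most ${\rm const}\cdot e^{-\beta(r-1)p}$ times the one with
$n=p$. So the remaining part is bounded pointwise by ${\rm const}\cdot\|V_N\|_2$.

Suppose that \eqref{mult} has a measurable solution, and fix
$0<\varepsilon<1/(2C^2|l|)$. Take any $I$ so large that $\|V_{q_r}\|_2<\varepsilon$ for
$r\ge I$. By successive division, every $N$ can be written as
\[
N=N_0+\sum_{r\ge I}k_rq_r,\qquad0\le N_0<q_I,\quad0\le k_r\le q_{r+1}/q_r .
\]
By the first property, one of the sums $\sum k_rq_r$ has $\|V\|_2>\varepsilon$. Adding its
terms $q_r$ one at a time, we reach an integer $N_I$ with
\[
\varepsilon<\|V_{N_I}\|_2\le2\varepsilon,\qquad
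\langle N_I\alpha\rangle\le\sum_{r\ge I}\frac{k_r}{q_{r+1}}\le\sum_{r\ge I}\frac1{q_r}.
\]
As $I\to\infty$, the translation $x\mapsto x_{2aN_I}$ tends to the identity. So
\eqref{mult} implies $e^{ilV_{N_I}}\to1$ in $L^2$. On the other hand,
\[
\|e^{ilV_{N_I}}-1\|_2\ge|l|\,\|V_{N_I}\|_2-\tfrac12l^2\|V_{N_I}\|_4^2
\ge|l|\varepsilon-2C^2l^2\varepsilon^2>0 .
\]
This contradiction and (ii) prove (c).
\end{proof}

\subsection{Distribution of the five types}

\begin{lem}\label{l5}
For every $h>-1$ and in every class, $\nu$ is a nonconstant analytic function of $f$.
\end{lem}

\begin{proof}
The periods of regular closed level curves of $E$ are analytic in $f$.

Let $h>1$. As $f$ approaches branch~II, the curve of $w$ approaches a saddle of $E$. So
$b\to\infty$, while $a$ stays finite.

Let $|h|<1$. The level $E=0$ is a figure eight with a nondegenerate saddle at the
origin. For small $f$, the point $z$ passes the saddle twice in time $2a$, and $w$ passes
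it once in time $b$. Each passage takes time ${\rm const}\cdot\log(1/f)+O(1)$, with the same
constant. So $\nu\to1$ as $f\to0$, whereas $\nu>1$ by Lemma~\ref{l1}.

Let $h=1$. The substitution $u=\pm(k/2)^{1/3}y$ in the periods gives
\[
\lim_{f\to0}\nu=\int_0^\infty\!\frac{dy}{\sqrt{y(y^3+1)}}\Bigm/
\int_1^\infty\!\frac{dy}{\sqrt{y(y^3-1)}}
=\frac{B(\frac16,\frac13)}{B(\frac13,\frac12)}=2 .
\]
On branch~III we have $k=4/3^{3/2}$, and linearization of \eqref{sep} at the minimum of $E$
gives $b=\pi$. It suffices to show that $a<\pi/2$ there. With $z=\sqrt u\,e^{ip/2}$,
\[
a=\int_0^{2\pi}\frac{dp}\mu,\qquad\mu=6u^2-\xi,\quad2u^3-\xi u=k,\quad\xi=1+\cos p .
\]
Differentiation gives $\mu_\xi=12u^2/\mu-1\ge1$ and
$(1/\mu)_{\xi\xi}=(3\mu_\xi+2)(\mu_\xi-1)/\mu^3\ge0$. At $\xi=0$ and $\xi=2$ we have
$\mu=2^{5/3}$ and $\mu=6$. By convexity, $a\le\pi(2^{-5/3}+\frac16)<\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
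By Lemma~\ref{l5}, away from isolated values of $f$ we can use $\nu$ as a local
parameter. Then $\beta=\beta(\nu)$ is positive and analytic. Admissible and non-admissible
irreducible fractions are both dense. Every Diophantine $\nu$ has type \ref{t2}(a), so
this type has full measure.

The set of $\nu$ such that $\delta_n<n^{-j}e^{-\beta(\nu)n}$ for infinitely many odd $n$ is a
$G_\delta$. It contains all admissible fractions, so it is residual. Its irrational
points have type \ref{t2}(c).

To obtain type \ref{t2}(b) in a given interval, choose an initial segment of a continued
fraction that keeps $\nu$ in this interval. Continue it with partial quotients $1$. The
convergents then run through all three nonzero pairs modulo $2$, so admissible ones keep
appearing. At a sparse sequence of admissible convergents $\nu_r$, $r=1,2,\dots$, with
denominators $n_r$, insert one large quotient. Choose it so that the next denominator is
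within a factor $2$ of $n_r^je^{\beta(\nu_r)n_r}/r$. Then $1/\delta_{n_r}$ has the same
order. Since $n_r|\beta(\nu)-\beta(\nu_r)|\to0$, we get $c_{n_r}\asymp1/r$. By Legendre's
theorem, each large element of $\mathcal P$ is the denominator of a convergent followed by
a large quotient, so it is one of the $n_r$. Hence $\sum c_n=\infty$ and
$\sum c_n^2<\infty$.

Finally, a continuous integral is constant on each $\widehat{\mathcal T}$ that carries a
dense trajectory. Such tori are dense, so it is constant on all of them.
\end{proof}

\subsection{Special solutions}\label{special}

Equations \eqref{sep} also give short proofs of the observations made in \cite{BM}.

\paragraph*{Branches II and III.}
For the periodic solutions on these branches $w$ rests at a critical point of $E$. Since
$z(\tau+a)=-z(\tau)$, the rate $g$ changes sign after time $a$. So the motion is periodic
in absolute space at every energy.

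\paragraph*{Goryachev's solution.}
Here $f=0$, and $z,w\ne0$ both lie on $E=0$. For $|h|<1$ they follow loops of the figure
eight and tend to zero exponentially as $\tau\to\pm\infty$. The time $t=\int G\,d\tau$ stays
finite, so the body is at rest at two instants. By reversibility it oscillates
periodically in absolute space.

For $h>1$ both points run along one centrally symmetric curve that meets each ray once,
and $w(\tau)=z(\tau+s)$. Then $g$ never vanishes unless $w=\pm z$. The increment $\Delta(s)$
is thus nonzero for $0<s<a$, and $\Delta(0)=0$. So the motion has two frequencies, as
observed in \cite{BM}, except for a countable dense set of $s$ where it is periodic.

\subsection{Historical comments}\label{history}

\paragraph*{Mean motion and main motion.}
An angle has a {\it mean motion} $\Lambda$ if it equals $\Lambda t+O(1)$, and a {\it main
motion} $\Lambda$ if it equals $\Lambda t+o(t)$. A cyclic variable of a completely
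integrable system has a mean motion \cite{K2}, and this applies to the Kovalevskaya top.
It does not apply here. Indeed, $\dot F=(\bs M,\bs\gamma)M_2$, so $F$ is an integral on one
level of the area integral only.

For the Goryachev--Chaplygin top Kozlov \cite{K1,K2} established the existence of a main
motion, and obtained its vanishing in a weak field. Polekhin \cite{Pol} extended the
vanishing results with the help of the topology of the Liouville foliation. The estimate
$\vth=o(t)$ in Theorem~\ref{t2} belongs to this line of work, and we do not claim it as
new. The introduction of \cite{Pol} also remarks that the precession of this top lacks a
mean motion. Theorems~\ref{t2} and~\ref{t3} show exactly when this is so: a mean motion
exists on almost every torus and fails on a residual set. We know of no earlier proof of
this failure, or of the drift in Theorem~\ref{t1}(b).

\paragraph*{The methods.}
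The variables $u,v$ are Chaplygin's, and the classification of the tori is due to
Kharlamov \cite{Kh}. Formula \eqref{darb} is Darboux's method, which Poincar\'e
\cite[Ch.~VI]{P} applied to the resonant terms of the perturbing function. It is known
from constructed examples that small divisors can destroy quasi-periodicity when a motion
is recovered from its reduction; see \cite{FGG} and the references there. Analytic skew
products with dense trajectories and without ergodicity were constructed by Furstenberg
\cite{F}, and Herman \cite{H} used lacunary series to study measurable solutions of the
corresponding additive equation. In those examples the function to be integrated is
chosen for the purpose. Here it is prescribed by the equations of the top, and
Lemmas~\ref{l1}--\ref{l4} supply the lower bounds on its harmonics.

\medskip
{\it\leftskip=1cm To sum up, the integrability of the Goryachev--Chaplygin top does not
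extend to absolute space. Almost every motion is quasi-periodic with two frequencies.
Yet arbitrarily near every regular torus, at the same energy, there are tori with secular
precession and tori on which the precession is unbounded with zero average rate.\par}

\end{document}
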